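\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Faster Monotone Min-Plus Convolution for Unbalanced Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We break the square-root barrier for monotone min-plus convolution on unbalanced instances. Let $A$ be an arbitrary integer sequence of length $n$, and let $B$ be a monotone sequence of length $m\le n$ with entries in $\{0,\dots,M\}$. Their min-plus convolution was known to be computable in $\tO(n\sqrt M)$ time [Chi, Duan, Xie and Zhang 2022; Bringmann, D\"urr and Polak 2024]. We prove that for every $\gamma>0$ there is $\delta>0$ such that expected time $\tO(nM^{1/2-\delta})$ suffices whenever $\min\{m,M\}\le n^{1-\gamma}$. The same method gives the following bounds.
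\begin{itemize}
\item $n^\gamma$ convolutions of monotone sequences with length $n$ and entries $O(n)$ take $\tO(n^{1.5-\delta})$ time each, if they share one operand or if only their entrywise minimum is wanted. The previous bound was $\tO(n^{1.5})$.
\item A binary jumbled index for all patterns of length at most $m\le n^{1-\gamma}$ can be built in $\tO(nm^{1/2-\delta})$ time. The previous bound was $\tO(n\sqrt m)$.
\item Without monotonicity, sequences of lengths $n$ and $m\le n^{1-\gamma}$ with entries in $\{0,\dots,W\}$, $W\ge m^\gamma$, can be convolved in $\tO(nW^{1-\delta})$ time, below the FFT bound $\tO(nW)$.
\end{itemize}
All of these rest on an algorithm that computes selected entries of a batch of sparse convolutions polynomially faster than the FFT. We do not improve the exponent for a single balanced instance, with $m=n$ and $M=\Theta(n)$.
\end{abstract}

\section{Introduction}

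Given integer sequences $A=(A_0,\dots,A_{n-1})$ and $B=(B_0,\dots,B_{m-1})$ with $m\le n$, their min-plus convolution $C=A\diamond B$ has entries $C_k=\min_{i+j=k}\{A_i+B_j\}$. Trying all pairs takes $O(nm)$ time, and for many years a polynomial improvement was conjectured to be impossible. This changed when Alman and Vassilevska Williams~\cite{AV26} found truly subquadratic and subcubic algorithms for 3SUM and APSP. Their work has since been simplified and sharpened~\cite{KL26,CIMY26,Car26}, but the exponents obtained for 3SUM and for min-plus convolution are still above $1.9$.

Much better bounds hold for structured inputs. The best studied structure is the following.

\begin{definition}
A sequence is \textbf{$M$-monotone} if its entries lie in $\{0,1,\dots,M\}$ and it is non-increasing.
\end{definition}

Non-decreasing sequences are handled by reversing both operands. If consecutive entries of $B$ differ by $O(1)$, then adding one linear function to both operands and a constant to $B$ makes $B$ an $O(m)$-monotone sequence.

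Chan and Lewenstein~\cite{CL15} convolved two $O(n)$-monotone sequences of length $n$ in $O(n^{1.859})$ time, and deduced the same bound for binary jumbled indexing. Chi, Duan, Xie and Zhang~\cite{CDXZ22} reduced this to $\tO(n^{1.5})$, in the paper that also gave the $\tO(n^{(3+\omega)/2})$ bound for the monotone min-plus product. Bringmann, D\"urr and Polak~\cite{BDP24} extended the convolution algorithm to an arbitrary $A$ and an $M$-monotone $B$, with running time $\tO(n\sqrt M)$. Later work has derandomized the method~\cite{JPSX26} and widened the class of inputs~\cite{HMS26}. The exponent $1/2$ has not moved.

There was a reason to expect that it would not. Fischer, Jin and Xu~\cite{FJX26} proved that for arbitrary $A$ and $O(n)$-monotone $B$, the exponent $1.5$ is optimal under the Strong Min-Plus Convolution Hypothesis. Their reduction passes through an unbalanced problem, with lengths $n$ and $\sqrt n$. The hypothesis has now been refuted, but this does not by itself yield a faster monotone algorithm. Applying the new general algorithms to blocks of length $m$ beats $n\sqrt M$ only when $M>m^{1.8}$. In particular it does not help in the bounded-difference case $M=\Theta(m)$.

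\subsection{Our results}

Our main theorem lowers the exponent $1/2$ as soon as the length or the range of $B$ is polynomially smaller than $n$.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$ there is $\delta>0$ with the following property. Let $A$ be an integer sequence of length $n$, and let $B$ be an $M$-monotone sequence of length $m\le n$, where $M\ge1$. If $\min\{m,M\}\le n^{1-\gamma}$, then $A\diamond B$ can be computed in expected time $\tO(nM^{1/2-\delta})$.
\end{theorem}

It is derived from an amortized bound, which also covers the parameters $\ell=n$, $R=\Theta(n)$ of~\cite{CDXZ22}.

\begin{theorem}\label{thm:batch}
For every $\gamma\in(0,1)$ there is $\delta>0$ with the following property. Let $A^c,B^c$, for $c=1,\dots,\sigma$, be $R$-monotone sequences of length $\ell\le R+1$, where $\sigma\ge R^\gamma$. In expected time $\tO(\sigma\ell R^{1/2-\delta})$ one can compute
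\begin{enumerate}[(a)]
\item all the convolutions $A^c\diamond B^c$, provided that $B^1=\dots=B^\sigma$;
\item the entrywise minimum of the convolutions $A^c\diamond B^c$, with no such proviso.
\end{enumerate}
\end{theorem}

A \emph{jumbled index} for a binary text answers whether some substring has a prescribed length and a prescribed number of ones. Part (b) gives the following.

\begin{theorem}\label{thm:jumbled}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that, given a binary text of length $n$ and $m\le n^{1-\gamma}$, a jumbled index for all lengths up to $m$ can be built in expected time $\tO(nm^{1/2-\delta})$. It has size $O(m)$ and constant query time.
\end{theorem}

The appendix treats sequences with small entries and no monotonicity.

\begin{theorem}\label{thm:small}
For every $\gamma\in(0,1)$ there is $\delta>0$ such that the min-plus convolution of sequences of lengths $n$ and $m\le n^{1-\gamma}$ with entries in $\{0,\dots,W\}$, where $W\ge m^\gamma$, can be computed deterministically in time $\tO(nW^{1-\delta})$.
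\end{theorem}

All our algorithms are exact, and randomness affects only their running time. The savings are very small: the proofs give $\delta$ polynomial in $\gamma$, with constants that we have not tried to optimize.

The results fall short of the two bounds one would most like to improve. A single balanced convolution still takes $\tO(n^{1.5})$ time, and we have nothing new on the square monotone product. We can, however, show that allowing an arbitrary $A$, as the lower bound of~\cite{FJX26} does, is no longer an additional obstacle.

\begin{corollary}\label{cor:equiv}
Suppose that two $O(n)$-monotone sequences of length $n$ can be convolved in expected time $O(n^{1.5-\epsilon})$ for some $\epsilon>0$. Then an arbitrary sequence and an $O(n)$-monotone sequence of length $n$ can be convolved in expected time $O(n^{1.5-\epsilon'})$ for some $\epsilon'>0$.
\end{corollary}

\subsection{Technical overview}

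\noindent\textbf{The two costs.} We use the framework of~\cite{CDXZ22}. Scaling reduces the problem to counting, for each $k$, the pairs with $i+j=k$ whose sum $A_i+B_j$ equals a given target. Counting modulo a random prime $p$ is an ordinary convolution of length $U\approx \ell p$. The pairs that reach the target only modulo $p$ are then found and subtracted, which by monotonicity costs $\tO(\ell R/p)$. The two costs meet at $p\approx\sqrt R$.

We leave the second cost alone. In the first, only $\ell$ of the $U$ input entries are nonzero, and only $O(\ell)$ output entries are needed. The following theorem exploits this. Here $*$ denotes ordinary convolution.

\begin{theorem}\label{thm:sparse}
For all $\gamma,\epsilon\in(0,1]$ there is $\delta\in(0,1)$ with the following property. Let $a_1,\dots,a_\sigma$ be $0/1$ vectors indexed by $\{0,\dots,U-1\}$, given as lists of their ones, with at most $S$ ones in total. Suppose that $\sigma\ge U^\gamma$. Each of the following can be done deterministically in time $\tO(\sigma U^{1-\delta}+SU^\epsilon)$.
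\begin{enumerate}[(a)]
\item Given $z\in\{0,1\}^U$ and at most $S$ queries $(c,k)$ with $0\le k<U$, compute the values $(z*a_c)(k)$.
\item Given further such vectors $b_1,\dots,b_\sigma$ with at most $S$ ones in total, compute the first $U$ entries of $\sum_c a_c*b_c$.
\end{enumerate}
\end{theorem}

\head{Sparse transforms.} Suppose that a linear map is a product of simple steps. Suppose also that there is a polynomially small set of bad coordinates, and that a unit vector spreads only a little as long as it avoids them. Then we can push the nonzero inputs forward and the queries backward until they reach bad coordinates. What remains is a collection of maps from bad coordinates to bad coordinates.

This mechanism underlies the non-rigidity of Hadamard matrices and Kronecker products~\cite{AW17,Alm21,Kiv21}. It is closely related to trimmed M\"obius inversion~\cite{BHKK10} and to the selected-entry algorithms of~\cite{AV26,CIMY26,Car26}.

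Convolution over the integers is not a Kronecker power. Writing indices in a constant base turns it into one, but the carries cost a factor $2$ per digit. The saving per factor in~\cite{Alm21,Kiv21} is too small to pay for this, and it tends to zero as the factors grow. For Toeplitz matrices, the non-rigidity theorem of Dvir and Liu~\cite{DL20} reduces the rank only by a subpolynomial factor.

\head{Borrowing bits from the batch.} We obtain a saving per factor that does not depend on the size of the factor. Label the vectors of the batch by bit strings, with one bit for each Fourier factor $F$, and apply Whitehead's identity
\begin{equation}\label{eq:whitehead}
\begin{pmatrix}0&F\\-F^{-1}&0\end{pmatrix}
=\begin{pmatrix}I&F\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\-F^{-1}&I\end{pmatrix}
\begin{pmatrix}I&F\\0&I\end{pmatrix}.
\end{equation}
In each matrix on the right, $F^{\pm1}$ acts only when the bit flips, and the bit can flip in only one direction. So a unit vector can spread widely only by acquiring a label whose weight is far from the mean. These labels are the bad coordinates, and they are exponentially rare in the number of factors.

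Now let each digit range over $\Z_Q$, where $Q$ is a product of many primes. By the Chinese remainder theorem, as in~\cite{Goo58,DL20}, one digit supplies many Fourier factors. It still pays for only one carry.

\head{Maps between bad coordinates.} It remains to evaluate these maps without passing through the full space. We divide the factors into small groups, and call a label bad if it is unbalanced within some group. Each map then involves two particular groups. On these two groups we write the map as a dense matrix, and apply it to the whole batch by rectangular matrix multiplication. The other groups are handled by Fourier transforms of short vectors. Since two groups are a small part of the whole, a batch of size $U^\gamma$ is enough.

\section{Preliminaries}

\noindent\textbf{Notations.} We work on a word RAM, and input integers have $O(\log n)$ bits, where $n$ is the input size. The notation $\tO$ hides polylogarithmic factors in $n$ and in $U$. Hidden constants may depend on $\gamma$ and $\epsilon$. Logarithms have base $2$. For integers $a<b$ we write $[a,b)=\{a,\dots,b-1\}$. Instances whose relevant parameter ($n$, $R$ or $U$) is below a constant are solved directly, so we may assume that this parameter is large.

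\head{Matrix multiplication.} We use the following bound of Uzna\'nski~\cite[Corollary 1.2]{Uzn26}, which extends the method of~\cite{Ope26}; see also~\cite{AvdBZ26}.

\begin{theorem}[\cite{Uzn26}]\label{thm:mm}
Over fields of characteristic zero, for every $\kappa\ge1$, the exponent of multiplying a $d\times d^\kappa$ matrix by a $d^\kappa\times d$ matrix is at most $\kappa+1+\frac1{4\kappa}$.
\end{theorem}

The exponent is invariant under permuting the three dimensions. It is approached by recursing on a single bilinear identity with rational coefficients, and such an identity remains valid modulo every sufficiently large prime. Hence, for a fixed integer $\kappa$ and $\beta\ge d^\kappa$, a $d\times d$ matrix can be multiplied by a $d\times\beta$ matrix over any sufficiently large prime field in time
\begin{equation}\label{eq:mm}
O(\beta\, d^{1+1/\kappa}).
\end{equation}

\head{Distribution of primes.} The interval $[P,2P]$ contains $\Omega(P/\log P)$ primes. A nonzero integer of absolute value $O(R)$ has $O(\log R/\log P)$ prime divisors in it. So it is divisible by a uniformly random prime of $[P,2P]$ with probability $O(\log R/P)$. Also, for fixed $Q$ and large $U$, the interval $(2U,4U]$ contains at least two primes congruent to $1$ modulo $Q$, by the prime number theorem for progressions.

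\head{Derivatives.} Suppose that a division-free straight-line program of length $T$ computes a polynomial. The Baur--Strassen method~\cite{BS83} evaluates all first partial derivatives of the polynomial at a given point in $O(T)$ steps, by one forward and one backward pass over the program.

\section{Monotone min-plus convolution}

In this section we assume Theorem~\ref{thm:sparse}, which is proved in Section~\ref{sec:sparse}.

\subsection{Batched algorithm}\label{sec:batch}

We first prove Theorem~\ref{thm:batch}. Let $\delta_0$ be the constant of Theorem~\ref{thm:sparse} for the parameters $\gamma/2$ and $\epsilon=1/8$. Put $\delta=\delta_0/4$ and $P=\ceil{R^{1/2+\delta}}$. The algorithm is a variant of that of~\cite{CDXZ22}, in which the FFT is replaced by Theorem~\ref{thm:sparse}.

\head{Scaling.} Let $l^*=\ceil{\log(R+1)}$. For $0\le l\le l^*$, let $C^{(l)}$ be the required output when every input entry $x$ is replaced by $\floor{x/2^l}$. Then $C^{(l^*)}=0$, and $C^{(0)}$ is the answer. Since $\floor{x/2^l}-2\floor{x/2^{l+1}}\in\{0,1\}$, every entry of $C^{(l)}-2C^{(l+1)}$ is $0$, $1$ or $2$. It is the smallest of these three offsets that is attained by some pair of indices.

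Rounded sequences are still $R$-monotone. It therefore suffices to solve the following counting problem $3l^*$ times. Given $R$-monotone sequences $A^c,B^c$ and targets $X^c_k\in\{0,\dots,2R+2\}$, let
\[
N^c_k=\#\{(i,j):\ i+j=k,\ A^c_i+B^c_j=X^c_k\}.
\]
In case (a) we need all $N^c_k$. In case (b) the targets do not depend on $c$, and we need only the sums $\sum_cN^c_k$.

\head{Counting modulo a prime.} Choose a uniformly random prime $p\in[P,2P]$, and put $U=8\ell P$. Let $a_c$ have ones at the positions $i+2\ell(A^c_i\bmod p)$, and let $b_c$ have ones at the positions $j+2\ell(B^c_j\bmod p)$. With $v=X^c_k\bmod p$, define
\begin{equation}\label{eq:modcount}
\widehat N^c_k=(a_c*b_c)(k+2\ell v)+(a_c*b_c)(k+2\ell(v+p)).
\end{equation}
Both positions are below $4\ell p\le U$. In case (a), compute all $\widehat N^c_k$ by Theorem~\ref{thm:sparse}(a), with $z=b_1$. In case (b), compute the sums $\sum_c\widehat N^c_k$ by Theorem~\ref{thm:sparse}(b).

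\head{Subtracting false matches.} Fix $c$ and $k$, and drop the superscript $c$. The indices $i$ with $i,k-i\in[0,\ell)$ form an interval. On it put $\Delta(i)=A_i+B_{k-i}-X_k$. Call $i$ a \emph{false match} if $\Delta(i)$ is a nonzero multiple of $p$.

For $0\le l\le l^*$, a \emph{segment of level $l$} is a maximal interval of such indices on which both $\floor{A_i/2^l}$ and $\floor{B_{k-i}/2^l}$ are constant. If the two constants are $\alpha$ and $\alpha'$, the \emph{window} of the segment is
\[
\bigl\{\,2^l(\alpha+\alpha')-X_k+y:\ 0\le y\le 2(2^l-1)\,\bigr\}.
\]
A segment is \emph{suspicious} if its window contains a nonzero multiple of $p$.

There is one segment of level $l^*$. By monotonicity, each segment of level $l+1$ is the union of at most three segments of level $l$, and binary search finds them. Starting at level $l^*$, we split every suspicious segment and discard the others. Finally we subtract the total length of the suspicious segments of level $0$ from the count computed above.

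\subsubsection{Proof of correctness}

\begin{lemma}
The algorithm solves the counting problem for every choice of $p$.
\end{lemma}
\begin{proof}
We have $i+j<2\ell$, and the sum of two residues is less than $2p$. So \eqref{eq:modcount} counts the pairs with $i+j=k$ and $A^c_i+B^c_j\equiv X^c_k\pmod p$. Thus $\widehat N^c_k-N^c_k$ is the number of false matches.

The window of a segment is contained in the window of its parent. Hence all ancestors of a suspicious segment are suspicious, and the search reaches every suspicious segment. At level $0$, the window consists of the single value that $\Delta$ takes on the segment. The suspicious segments of level $0$ therefore partition the false matches.
\end{proof}

\subsubsection{Running time analysis}

\begin{lemma}\label{lem:false}
The subtraction phase takes expected time $\tO(\sigma\ell(1+R/P))$.
\end{lemma}
\begin{proof}
Fix $c$ and $k$. The targets are determined by the input, so the segments and their windows do not depend on $p$. There are at most $2R/2^l+1$ segments of level $l$. Each window has fewer than $2^{l+1}$ elements, all of absolute value $O(R)$. So a segment is suspicious with probability $O(2^l\log R/P)$. As $2^l=O(R)$, the expected number of suspicious segments at each level is $O(R\log R/P)$. The search spends $\tO(1)$ time on the root and on each suspicious segment. Sum over the $O(\sigma\ell)$ pairs $(c,k)$.
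\end{proof}

For large $R$ we have $U\le R^2$, and so $\sigma\ge U^{\gamma/2}$. Theorem~\ref{thm:sparse} applies with $S=O(\sigma\ell)$, and takes time
\[
\tO\bigl(\sigma U^{1-\delta_0}+\sigma\ell U^{1/8}\bigr)=\tO\bigl(\sigma\ell(P^{1-\delta_0}+R^{1/4})\bigr).
\]
Now $(1/2+\delta)(1-\delta_0)\le1/2-\delta$ and $\delta\le1/4$. So this phase and the subtraction phase both take $\tO(\sigma\ell R^{1/2-\delta})$ expected time. This proves Theorem~\ref{thm:batch}.

If we use the FFT instead, with $P=\Theta(\sqrt R)$, we recover the known bound
\begin{equation}\label{eq:old}
\tO(\sigma\ell\sqrt R)\qquad\text{for every }\sigma\ge1.
\end{equation}

\subsection{When $A$ is arbitrary}

We now prove Theorem~\ref{thm:main}. The idea of making $A$ monotone by taking prefix minima is from~\cite{BDP24}. We need a version in which all the subproblems of one size share an operand.

\begin{lemma}\label{lem:blocks}
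Let $A$ have length $n$, and let $B$ be $M$-monotone of length $m\le n$. In $\tO(n)$ time, computing $A\diamond B$ reduces to $O(\log n)$ batches. Each batch has a length $t\le m$, and consists of $\ceil{n/t}$ convolutions of $M$-monotone sequences of length $t$ with a common second operand.
\end{lemma}
\begin{proof}
Partition the left half $[0,\ceil{m/2})$ into $\{0\}$ and its nonempty intersections with the intervals $[2^e,2^{e+1})$. Partition the right half in the same way, counting from $m-1$ downward. We obtain $O(\log n)$ intervals $J$, each satisfying
\begin{equation}\label{eq:margin}
j+s\in[0,m)\quad\text{whenever } j\in J\text{ and }|s|<|J|.
\end{equation}

Fix $J$ and let $t=|J|$. Cover $[0,n)$ by $\ceil{n/t}$ intervals $I$ of length $t$, the last of which may overlap its predecessor. For one such $I$, let $\mu=\min_{i\in I}A_i$, and define
\[
A'_i=\min\Bigl\{\mu+M,\ \min_{i'\in I,\ i'\le i}A_{i'}\Bigr\}\qquad(i\in I).
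\]
Then $A'-\mu$ is $M$-monotone and $A'_i\le A_i$.

We claim that $A'_i+B_j\ge (A\diamond B)_{i+j}$ for all $i\in I$ and $j\in J$. For every $i'\in I$, the index $j'=i+j-i'$ lies in $[0,m)$ by \eqref{eq:margin}. If $A'_i=A_{i'}$ with $i'\le i$, then $j'\ge j$, and so $A_{i'}+B_{j'}\le A'_i+B_j$. If $A'_i=\mu+M$, choose $i'$ with $A_{i'}=\mu$. Then $A_{i'}+B_{j'}\le\mu+M\le A'_i+B_j$. This proves the claim.

It follows that $A\diamond B$ is the entrywise minimum of the convolutions of $A'$ with $B|_J$, over all $I$ and $J$, each placed at its proper offset. Their total length is $\tO(n)$.
\end{proof}

When the length exceeds the range, we exchange the two.

\begin{lemma}\label{lem:transpose}
Convolving two $M$-monotone sequences of length $t$ reduces, in $O(t+M)$ time, to convolving two $t$-monotone sequences of length $M+1$. Each new operand depends only on the corresponding old one.
\end{lemma}
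\begin{proof}
Subtract constants so that both sequences $A,B$ end in $0$. For $0\le v\le M$ put $A^\dagger_v=\min\{i:A_i\le v\}$, and define $B^\dagger$ in the same way. These sequences are $t$-monotone. For $0\le y\le 2M$,
\[
(A^\dagger\diamond B^\dagger)_y=\min\{i+j:\ A_i+B_j\le y\}.
\]
Indeed, every term on the left is of the form $i+j$ with $A_i+B_j\le y$. Conversely, given such $i$ and $j$, we can write $y=v+v'$ with $A_i\le v\le M$ and $B_j\le v'\le M$, and then $A^\dagger_v+B^\dagger_{v'}\le i+j$.

The sequence $A\diamond B$ is non-increasing, because increasing either index of a pair cannot increase its sum. Hence $(A\diamond B)_k$ is the least $y$ with $(A^\dagger\diamond B^\dagger)_y\le k$. One scan finds all these values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will have $\delta\le1/6$. If $M\ge n^3$, the direct algorithm takes $O(nm)=O(nM^{1/3})$ time, so assume $M<n^3$. Let $\delta_1$ be the constant of Theorem~\ref{thm:batch} for the parameter $\gamma/6$. Consider one batch from Lemma~\ref{lem:blocks}, of length $t$ and size $\sigma=\ceil{n/t}$.

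Suppose first that $t\le n^{1-\gamma/2}$. Then $\sigma\ge n^{\gamma/2}\ge\max\{t,M\}^{\gamma/6}$. If $t\le M+1$, Theorem~\ref{thm:batch}(a) with $\ell=t$ and $R=M$ takes time $\tO(nM^{1/2-\delta_1})$. Otherwise apply Lemma~\ref{lem:transpose}, and then Theorem~\ref{thm:batch}(a) with $\ell=M+1$ and $R=t$. This takes time
\[
\tO\bigl(\sigma(t+Mt^{1/2-\delta_1})\bigr)=\tO\bigl(n+nMt^{-1/2-\delta_1}\bigr)=\tO(nM^{1/2-\delta_1}).
\]

Suppose next that $t>n^{1-\gamma/2}$. Then $m>n^{1-\gamma}$, so the hypothesis gives $M\le n^{1-\gamma}$. Hence $t\ge M^{1+\gamma/2}$, and $t>M+1$ for large $n$. Lemma~\ref{lem:transpose} and the bound \eqref{eq:old} give time
\[
\tO\bigl(\sigma(t+M\sqrt t)\bigr)=\tO(n+nM/\sqrt t)=\tO(nM^{1/2-\gamma/4}).
\]
Take $\delta=\min\{\delta_1,\gamma/4,1/6\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
We may assume $\epsilon\le1/2$ and $M=\Theta(n)$. Apply Lemma~\ref{lem:blocks}. The batches with $t\le n^{1-\epsilon/2}$ are handled as in the first case of the last proof, with $\gamma=\epsilon$. The other batches contain $\tO(n^{\epsilon/2})$ convolutions in total. Pad their operands to length $n$ by repeating the last entry. Since the operands are non-increasing, this does not change the first $2t-1$ outputs. The assumed algorithm then computes all of them in time $\tO(n^{1.5-\epsilon/2})$.
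\end{proof}

\subsection{Jumbled indexing}

\begin{proof}[Proof of Theorem~\ref{thm:jumbled}]
Sliding a window by one position changes its number of ones by at most one. So, as usual~\cite{CL15}, it suffices to store the minimum and the maximum number of ones for each length $k\le m$. We compute the minima, and get the maxima by complementing the text.

Extend the text to the right by ones. A window of length $k$ that reaches into the extension has at least as many ones as the last window of length $k$ in the text, so the minima do not change. Let $Y_x$ be the number of ones among the first $x$ symbols. For $0\le c<\ceil{n/m}$ and $i,j\in[0,2m)$, put
\[
A^c_i=2m+Y_{cm}-Y_{cm+i},\qquad B^c_j=Y_{cm+2m-j}-Y_{cm}.
\]
These sequences are $2m$-monotone. If $i+j=2m-k$, then $A^c_i+B^c_j-2m$ is the number of ones in the window of length $k$ at offset $cm+i$. For $1\le k\le m$, every window of the text occurs in this way. Hence entry $2m-k$ of $\min_cA^c\diamond B^c$, minus $2m$, is the minimum for length $k$. Apply Theorem~\ref{thm:batch}(b) with $\ell=R=2m$ and $\sigma=\ceil{n/m}\ge R^{\gamma/2}$.
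\end{proof}

\section{Sparse convolution in batches}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}.

\subsection{Algorithm for a common operand}

\noindent\textbf{Parameters.} Let $\theta=\epsilon/200$. For an integer $q$ with $\log q\ge\max\{48/\epsilon,4/\gamma\}$, set
\[
\kappa=\ceil{6\theta^{-2}\log q},\qquad g=\ceil{24\kappa/\gamma},\qquad t=\ceil{2g\theta^{-2}}.
\]
For fixed $\gamma$ and $\epsilon$ we have $t=O(\log q)$. So we can fix $q$ large enough that $[q,2q]$ contains $t$ distinct primes. Let $Q$ be their product, and let $Q'=(Q+1)/2$. All these numbers are constants.

Let $L$ be the least multiple of $g$ with $(Q')^L\ge U$, and put
\[
h=tL,\qquad N=Q^L,\qquad \lambda=2^{\theta^2h/g}.
\]
For large $U$,
\begin{equation}\label{eq:sizes}
q^h\le N\le U^2,\qquad N=O(2^LU),\qquad \lambda\ge4^L,\qquad 2^L\ge U^{1/\log Q}.
\end{equation}

By splitting the batch, we may assume that $U^\gamma\le\sigma\le2\ceil{U^\gamma}$. Every output in either part of the theorem is then at most $2U^2$. We compute the outputs modulo two primes in $(2U,4U]$ that are congruent to $1$ modulo $Q$, and combine the results. Let $\F$ be one of the two prime fields. The primes, and a root of unity of order $Q$ in $\F$, are found in $\tO(U)$ time by exhaustive search. From now on $z$ may be any vector in $\F^U$.

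\head{Passing to a product group.} Write each $x\in[0,U)$ with $L$ digits in base $Q'$, and regard the digit vector as an element $\mathbf x$ of $\Gamma=\Z_Q^L$. Every element of $\Gamma$ has a unique representative $(y_0,\dots,y_{L-1})$ with all $|y_i|<Q'$. Define $\tilde z$ at this element to be $z(\sum_iy_i(Q')^i)$, where $z$ is zero outside $[0,U)$. Then $\tilde z(\mathbf k-\mathbf x)=z(k-x)$ for all $k,x\in[0,U)$. So $(z*a_c)(k)$ is an entry of $Za_c$, where $Z$ is the operator of convolution by $\tilde z$ on $\F^\Gamma$.

By the Chinese remainder theorem, $\Gamma\cong\Z_{q_1}\times\dots\times\Z_{q_h}$, where each $q_j$ is one of our primes. We call $j=1,\dots,h$ the \emph{axes}. Let $F_j$ be the Fourier matrix of $\Z_{q_j}$ over $\F$.

\head{Bundling.} A \emph{state} is a pair $(u,x)$ in $\St=\{0,1\}^h\times\Gamma$, and $u$ is its \emph{label}. Arrange the vectors $a_c$ into $\beta=\ceil{\sigma/2^h}$ \emph{bundles} of $2^h$ vectors each, padding with zero vectors. A bundle is a vector $a\in\F^\St$, whose slices $a(u,\cdot)$ are the input vectors. We need selected entries of $(I\otimes Z)a$ for each bundle.

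By \eqref{eq:sizes}, $2^h\le U^{2/\log q}\le U^{\gamma/2}$. Therefore
\begin{equation}\label{eq:beta}
\beta\ge U^{\gamma/2}\qquad\text{and}\qquad\beta|\St|\le2\sigma N.
\end{equation}

\head{Factoring the operator.} View $\F^\St$ as the tensor product over the axes of the spaces $\F^2\otimes\F^{q_j}$, with coordinates $(u_j,x_j)$. On axis $j$ define
\[
J_j^+=\begin{pmatrix}I&F_j\\0&I\end{pmatrix},\qquad
J_j^-=\begin{pmatrix}I&0\\-F_j^{-1}&I\end{pmatrix}.
\]
Let $J^\pm=\bigotimes_jJ_j^\pm$, and put
\[
\Omega=J^+J^-J^+,\qquad D=\Omega(I\otimes Z)\Omega^{-1}.
\]
Lemma~\ref{lem:diag} below shows that $D$ is diagonal. The identity $I\otimes Z=\Omega^{-1}D\,\Omega$ expresses our operator through $D$ and six matrices of the form $J^\pm$ or $(J^\pm)^{-1}$. We call these six matrices \emph{sweeps}. Perform each sweep one axis at a time, and count $D$ as one more step. This gives
\[
I\otimes Z=T_K\cdots T_2T_1,\qquad K=6h+1.
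\]
For $0\le r\le s\le K$, write $T_{s,r}=T_s\cdots T_{r+1}$. This is the identity when $r=s$.

A step on axis $j$ acts on the unit vector of a state $(u,x)$ as follows. For one value of $u_j$, it leaves the vector unchanged. For the other value, it adds a combination of at most $2q$ states in which $u_j$ is flipped, $x_j$ is arbitrary, and everything else is unchanged. \emph{All flips within a sweep have the same direction.} The transposed steps have the same properties.

\head{Sparse passes.} Partition the axes into $g$ \emph{groups} of size $h/g$. A state is \emph{unbalanced in a group} if the number of ones of its label in that group differs from $h/(2g)$ by more than $\theta h/g$. It is \emph{balanced} if it is unbalanced in no group. Let $\Pi$ be the coordinate projection onto the balanced states, and let $\bar\Pi=I-\Pi$.

For each bundle $a$, compute
\[
f_0=\Pi a,\quad e_0=\bar\Pi a,\qquad
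f_r=\Pi T_rf_{r-1},\quad e_r=\bar\Pi T_rf_{r-1}\qquad(r=1,\dots,K).
\]
For each query, let $v$ be the unit vector of the requested state, and compute
\[
f'_K=\Pi v,\quad e'_K=\bar\Pi v,\qquad
f'_s=\Pi T_{s+1}^{\top}f'_{s+1},\quad e'_s=\bar\Pi T_{s+1}^{\top}f'_{s+1}\qquad(s=K-1,\dots,0).
\]
These vectors are stored as sorted lists. An entry that has been reached stays in its list even if its value is zero, so the shape of the lists does not depend on $z$.

\head{Dense phase.} For each bundle and each $s=0,\dots,K$, compute all entries at unbalanced states of
\[
w_s=\sum_{r=0}^sT_{s,r}\,e_r,
\]
using Lemma~\ref{lem:core} below. Answer a query $v$ to this bundle by
\begin{equation}\label{eq:answer}
\ip{v}{f_K}+\sum_{s=0}^K\ip{e'_s}{w_s}.
\end{equation}
Since $e'_s$ is supported on unbalanced states, only the computed entries of $w_s$ are read.

\subsubsection{Proof of correctness}

\begin{lemma}\label{lem:diag}
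The matrix $D$ is diagonal, and its diagonal can be computed in $\tO(|\St|)$ time.
\end{lemma}
\begin{proof}
By \eqref{eq:whitehead}, $\Omega$ maps the slice with label $u$ to the slice with the complementary label. It does so by a matrix $\pm\bigotimes_jF_j^{\pm1}$, where the signs depend on $u$. The matrix $F_j^{-1}$ is a scalar multiple of $F_j$ with the frequencies negated. So each of these matrices is a nonzero scalar multiple of the Fourier matrix of $\Gamma$, with some frequency coordinates negated. Conjugating $Z$ by it gives a diagonal matrix, whose entries are the Fourier coefficients of $\tilde z$ in the corresponding order. One Fourier transform on $\Gamma$ and $|\St|$ look-ups produce all the entries.
\end{proof}

\begin{lemma}
The expression \eqref{eq:answer} equals $\ip{v}{(I\otimes Z)a}$.
\end{lemma}
\begin{proof}
We have $f_0+e_0=a$ and $f_r+e_r=T_rf_{r-1}$. By induction,
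\[
T_{K,0}\,a=f_K+\sum_{r=0}^KT_{K,r}\,e_r.
\]
In the same way, $f'_K+e'_K=v$ and $f'_s+e'_s=T_{s+1}^\top f'_{s+1}$ give, for every $r$,
\[
T_{K,r}^\top v=f'_r+\sum_{s=r}^KT_{s,r}^\top\,e'_s.
\]
The vectors $f'_r$ and $e_r$ have disjoint supports, so $\ip{f'_r}{e_r}=0$. Therefore
\[
\ip{v}{T_{K,0}\,a}=\ip{v}{f_K}+\sum_{r=0}^K\ip{T_{K,r}^\top v}{e_r}
=\ip{v}{f_K}+\sum_{0\le r\le s\le K}\ip{e'_s}{T_{s,r}\,e_r}.
\]
The right side is \eqref{eq:answer}.
\end{proof}

\subsubsection{Running time analysis}

\begin{lemma}\label{lem:sparse}
The sparse passes and the evaluation of \eqref{eq:answer} take $\tO(\beta+SU^{\epsilon/2})$ time in total.
\end{lemma}
\begin{proof}
Start from one state, and follow the first $r$ steps through balanced states only. We bound the number of states at which we can end.

Consider a sweep, or an initial part of a sweep. All its flips have the same direction. So the number of flips in a group equals the absolute change in the number of ones in that group. The states at both ends are balanced, so this number is at most $2\theta h/g$. Altogether at most $2\theta h$ axes are flipped. The final state is determined by the initial state, the set of flipped axes, and the new coordinates $x_j$ on those axes. This leaves at most $2^h(2q)^{2\theta h}$ possibilities.

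There are six sweeps, and $D$ does not change the state. By \eqref{eq:sizes}, the number of possible final states is at most
\[
\bigl(2^h(2q)^{2\theta h}\bigr)^6\le N^{6/\log q+24\theta}\le N^{\epsilon/4}\le U^{\epsilon/2}.
\]
So each nonzero entry of a bundle contributes at most $U^{\epsilon/2}$ entries to each $f_r$, and $O(U^{\epsilon/2})$ entries to each $e_r$. The same argument applies to the backward pass of a query. Finally, $K=O(\log U)$.
\end{proof}

\begin{lemma}\label{lem:core}
Fix $r\le s$ and two groups $\mathcal G$ and $\mathcal G'$, possibly equal. Suppose that we are given $\beta$ vectors supported on the states that are unbalanced in $\mathcal G$. Then the entries of their images under $T_{s,r}$, at all states that are unbalanced in $\mathcal G'$, can be computed in time $\tO(\beta|\St|/\lambda)$.
\end{lemma}
\begin{proof}
Choose two distinct groups that include $\mathcal G$ and $\mathcal G'$. Write $\St=\St_1\times\St_2$, where $\St_1$ comprises the coordinates $(u_j,x_j)$ on the $2h/g$ axes of these two groups. Let $d=|\St_1|$. Then
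\[
\lambda^2\le2^{2h/g}\le d\le(4q)^{2h/g}\le q^{6h/g}.
\]
By the choice of $\kappa$ and $g$, and by \eqref{eq:sizes} and \eqref{eq:beta},
\begin{equation}\label{eq:d}
d^{1/\kappa}\le\lambda
\qquad\text{and}\qquad
d^\kappa\le N^{6\kappa/g}\le U^{\gamma/2}\le\beta.
\end{equation}

The states unbalanced in $\mathcal G$ form a set $E\times\St_2$, and those unbalanced in $\mathcal G'$ form a set $E'\times\St_2$. By Hoeffding's inequality,
\[
|E|,\ |E'|\le2d\,e^{-2\theta^2h/g}\le 2d/\lambda^2.
\]
Put $d'=\ceil{2d/\lambda^2}$. Then $d'=O(d/\lambda^2)$, and $d'\le d$ for large $U$.

Every step other than $D$ acts on a single axis, and steps on different axes commute. Hence
\[
T_{s,r}=(H_1\otimes H_2)\,D'\,(G_1\otimes G_2).
\]
Here $D'$ is $D$ or the identity, and $G_i$ and $H_i$ are products of $O(h)$ single-axis steps acting on $\F^{\St_i}$. For $y\in\St_2$, let $D'_y$ be the diagonal block of $D'$ on $\St_1\times\{y\}$. Then
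\[
T_{s,r}=(I\otimes H_2)\Bigl(\bigoplus_{y\in\St_2}H_1D'_yG_1\Bigr)(I\otimes G_2).
\]
We apply these three factors from right to left.
\begin{enumerate}[(1)]
\item The factor $I\otimes G_2$ keeps the support inside $E\times\St_2$. Applying it to all the vectors takes $\tO(\beta d'|\St_2|)=\tO(\beta|\St|/\lambda^2)$ time.

\item For each $y\in\St_2$, form the $E'\times E$ submatrix of $H_1D'_yG_1$, by applying this operator to unit vectors. This takes $\tO(d^2)$ time for each $y$, and $\tO(d|\St|)$ time in total. Since $\beta\ge d^2\ge d\lambda$, that is within the claimed bound.

Now multiply this submatrix by the $|E|\times\beta$ matrix formed by the $y$-slices of our vectors. By \eqref{eq:mm} and \eqref{eq:d}, the total time over all $y$ is
\[
O\bigl(|\St_2|\,\beta\,(d')^{1+1/\kappa}\bigr)=O\bigl(|\St_2|\,\beta\cdot(d/\lambda^2)\cdot\lambda\bigr)=O(\beta|\St|/\lambda).
\]

\item The factor $I\otimes H_2$ does not change the coordinate in $\St_1$. So its output on $E'\times\St_2$ depends only on its input there, which step (2) has computed. The cost is as in step (1).\qedhere
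\end{enumerate}
\end{proof}

To carry out the dense phase, split each $e_r$ into $g$ vectors, according to the first group in which a state is unbalanced. Then apply Lemma~\ref{lem:core} for all $r\le s$ and all pairs of groups. This makes $O(K^2g^2)=O(\log^2U)$ calls. By \eqref{eq:sizes} and \eqref{eq:beta}, their total cost is
\[
\tO(\beta|\St|/\lambda)=\tO(\sigma N/4^L)=\tO(\sigma U/2^L)=\tO(\sigma U^{1-1/\log Q}).
\]
Since $\beta\ge\lambda$ and $|\St|\ge U$, this bound also covers the choice of the field and the computation of $D$. Together with Lemma~\ref{lem:sparse}, it proves Theorem~\ref{thm:sparse}(a) with $\delta=1/\log Q$.

\subsection{Algorithm for a common output}

We deduce part (b) by differentiation. Consider the linear form
\[
\Psi(z)=\sum_c\ \sum_{x'}b_c(x')\,(z*a_c)(U-1-x')
=\sum_{k=0}^{U-1}z(U-1-k)\sum_c(a_c*b_c)(k).
\]
The entries that we want are its partial derivatives.

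The algorithm for part (a) evaluates $\Psi$ over $\F$ with at most $S$ queries, one for each one in the vectors $b_c$. It never branches on a value that depends on $z$, and never divides by such a value. Once the $a_c$ and $b_c$ are fixed, its arithmetic operations therefore form a division-free straight-line program in the entries of $z$. We can record this program within the time bound of part (a). The Baur--Strassen method then gives all partial derivatives of $\Psi$ within the same bound. This completes the proof of Theorem~\ref{thm:sparse}.

\begin{thebibliography}{AvdBZ26}
\small

\bibitem[Alm21]{Alm21}
J.~Alman. Kronecker products, low-depth circuits, and matrix rigidity. In \emph{STOC}, 2021.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[AvdBZ26]{AvdBZ26}
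A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem[AW17]{AW17}
J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{STOC}, 2017.

\bibitem[BDP24]{BDP24}
K.~Bringmann, A.~D\"urr, and A.~Polak. Even faster knapsack via rectangular monotone min-plus convolution and balancing. In \emph{ESA}, 2024.

\bibitem[BHKK10]{BHKK10}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. Trimmed Moebius inversion and graphs of bounded degree. \emph{Theory of Computing Systems}, 47(3), 2010.

\bibitem[BS83]{BS83}
W.~Baur and V.~Strassen. The complexity of partial derivatives. \emph{Theoretical Computer Science}, 22(3), 1983.

\bibitem[Car26]{Car26}
A.~Carmel. 3SUM in $O(n^{1.921})$ time via selected-entries subset convolution. arXiv:2612.10907, 2026.

\bibitem[CDXZ22]{CDXZ22}
S.~Chi, R.~Duan, T.~Xie, and T.~Zhang. Faster min-plus product for monotone instances. In \emph{STOC}, 2022.

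\bibitem[CIMY26]{CIMY26}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.

\bibitem[CL15]{CL15}
T.~M. Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. In \emph{STOC}, 2015.

\bibitem[DL20]{DL20}
Z.~Dvir and A.~Liu. Fourier and circulant matrices are not rigid. \emph{Theory of Computing}, 16(20), 2020.

\bibitem[FJX26]{FJX26}
N.~Fischer, C.~Jin, and Y.~Xu. Min-plus convolution lower bounds via a higher-order BSG theorem. arXiv:2610.10354, 2026.

\bibitem[Goo58]{Goo58}
I.~J. Good. The interaction algorithm and practical Fourier analysis. \emph{Journal of the Royal Statistical Society, Series B}, 20(2), 1958.

\bibitem[HMS26]{HMS26}
M.~Hajiaghayi, D.~Mittal, and S.~Seddighin. Barely monotone (min,+)-convolution in truly subquadratic time. arXiv:2610.10503, 2026.

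\bibitem[JPSX26]{JPSX26}
C.~Jin, J.~Park, B.~Saha, and Y.~Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.

\bibitem[Kiv21]{Kiv21}
B.~Kivva. Improved upper bounds for the rigidity of Kronecker products. In \emph{MFCS}, 2021.

\bibitem[KL26]{KL26}
S.~R. Karingula and S.~Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663, 2026.

\bibitem[Ope26]{Ope26}
OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.

\bibitem[Uzn26]{Uzn26}
P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\end{thebibliography}

\appendix
\section{When the entries are small}

We prove Theorem~\ref{thm:small}. No prime modulus is needed here, so there are no false matches and no randomness.

If $W\ge m^2$, the direct algorithm takes $O(nW^{1/2})$ time, so assume $m^\gamma\le W<m^2$. Cover $A$ by $\sigma=\ceil{n/m}$ blocks $A^c$ of length $m$. It suffices to compute every $A^c\diamond B$. The scaling argument of Section~\ref{sec:batch} does not use monotonicity. It reduces the task to $O(\log n)$ counting problems, with entries in $\{0,\dots,W\}$ and targets $X^c_k\le2W+2$.

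Put $U=2m(2W+3)=O(m^3)$. Let $a_c$ have ones at the positions $i+2mA^c_i$, and let $z$ have ones at the positions $j+2mB_j$. Then $(z*a_c)(k+2mX^c_k)$ is exactly the number of pairs with $i+j=k$ and $A^c_i+B_j=X^c_k$.

For large $n$ we have $\sigma\ge n^\gamma\ge U^{\gamma/4}$. Apply Theorem~\ref{thm:sparse}(a) with the parameters $\gamma/4$ and $\epsilon=\gamma/6$, and let $\delta_0$ be its constant. Here $S=O(n)$, and $U^\epsilon=O(m^{\gamma/2})=O(W^{1/2})$. The running time is
\[
\tO\bigl(\sigma U^{1-\delta_0}+nW^{1/2}\bigr)=\tO\bigl(nW^{1-\delta_0}+nW^{1/2}\bigr),
\]
which proves the theorem with $\delta=\min\{\delta_0,1/2\}$.

\end{document}
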